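\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm,microtype,enumitem,parskip}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{topsep=0ex,itemsep=0ex,parsep=0.4ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{Homogeneous submatrices and acyclic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A zero--one matrix is \(P\)-free if none of its submatrices equals \(P\). We prove that for
every acyclic \(P\), each \(P\)-free \(n\times n\) matrix with at least \(\eps n^2\) zeros has
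an all-zero square submatrix of order at least
\[
    n\cdot(\eps/\log n)^{O_P(1)}.
\]
This establishes a conjecture of Kor\'andi, Pach and Tomon up to a polylogarithmic factor, and
improves the bound \(n^{1-o(1)}\) of Scott, Seymour and Spirkl.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let \(P\) be a fixed 0/1-matrix. We call a 0/1-matrix \(M\) \emph{\(P\)-free} if no choice of
rows and columns of \(M\), kept in their original order, gives exactly \(P\). A matrix is
\emph{homogeneous} if all its entries are equal. The \emph{complement} of a matrix is obtained
by exchanging its zeros and ones.

We view a matrix as an \emph{ordered bipartite graph}: the rows and the columns are two linearly
ordered sets of vertices, and the ones are the edges. A submatrix equal to \(P\) is then an
induced copy of \(P\) that respects both orders. An all-zero submatrix is an \emph{anticomplete
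pair}, that is, a set of rows and a set of columns with no edge between them. We say that \(P\)
is \emph{acyclic} if its graph is a forest.

Acyclic matrices are the subject of two parallel conjectures. The first is extremal and goes
back to F\"uredi and Hajnal~\cite{FH}. It concerns the number of ones in an \(n\times n\) matrix
with no copy of \(P\), induced or not. Pach and Tardos~\cite{PachTardos} predicted that this
number is at most \(n(\log n)^{O_P(1)}\) whenever \(P\) is acyclic. Pettie and
Tardos~\cite{PettieTardos} showed that it can be as large as \(n2^{\Omega(\sqrt{\log n})}\), and
Gishboliner and Li~\cite{GL} recently proved the upper bound \(n^{1+O_P(1/\log\log n)}\).

The second conjecture is the Ramsey-type counterpart, in which only induced copies are
forbidden. Erd\H{o}s, Hajnal and Pach~\cite{EHP} showed that excluding any fixed induced
bipartite graph forces a homogeneous submatrix of polynomial order. By a random construction,
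one can hope for order \(n^{1-o(1)}\) only when forests are involved. Kor\'andi, Pach and
Tomon~\cite{KPT} conjectured that if \(P\) is acyclic, then every \(P\)-free \(n\times n\) matrix
with at least \(\eps n^2\) zeros has an all-zero square submatrix of order
\(\Omega_{P,\eps}(n)\). They proved this for certain matrices with two rows, and gave
applications to chordal bipartite graphs, halfplane arrangements and string graphs.

Without the orders, linear bounds are known. Chudnovsky, Scott, Seymour and Spirkl~\cite{PP1}
proved one for graphs, and Scott, Seymour and Spirkl~\cite{PP4} proved one for bipartite graphs.
The orders are a real obstacle. For ordered graphs that need not be bipartite, a construction of
Fox~\cite{Fox} shows that a factor of \(\log n\) can be lost, even when the forest is a path
with two edges (see also \cite{PachTomon,PP6}). For a general acyclic matrix, the strongest
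earlier result we know of is that of Scott, Seymour and Spirkl~\cite{PP7}, who obtained a
submatrix of order \(n^{1-o(1)}\).

We show that at most a polylogarithmic factor is lost. Thus the phenomenon found by Pettie and
Tardos in the extremal problem does not occur in the Ramsey problem. It is enough to treat
trees, since every ordered bipartite forest is an induced subgraph of an ordered bipartite tree:
add a new row and a new column adjacent to each other, and join one vertex of each component to
one of them.

\begin{thm}\label{thm:main}
For every ordered bipartite tree \(T\) there is a constant \(K\) with the following property.
Let \(n\geq4\) and \(0<\eps\leq1\). Let \(G\) be an \(n\times n\) ordered bipartite graph with
at most \((1-\eps)n^2\) edges and no induced copy of \(T\). Then \(G\) has an anticomplete pair
\(X,Y\) with
\[
    |X|,|Y|\geq n\cdot\left(\frac{\eps}{\log n}\right)^{K}.
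\]
\end{thm}

For homogeneous submatrices, this gives a dichotomy.

\begin{cor}\label{cor:dichotomy}
Let \(\mathcal F\) be a finite nonempty family of 0/1-matrices. Let \(h_{\mathcal F}(n)\) be the
largest \(h\) such that every \(n\times n\) matrix that is \(P\)-free for all \(P\in\mathcal F\)
has a homogeneous \(h\times h\) submatrix. If some member of \(\mathcal F\) is acyclic and some
member has an acyclic complement, then
\[
    h_{\mathcal F}(n)\geq n/(\log n)^{O_{\mathcal F}(1)}.
\]
Otherwise \(h_{\mathcal F}(n)\leq n^{1-\Omega_{\mathcal F}(1)}\) for all large \(n\).
\end{cor}

We do not reach the linear bound conjectured in \cite{KPT}. Moreover, the theorem of \cite{PP7}
allows one side of the submatrix to be of linear size, and our argument does not recover this
feature.

The proof borrows its outline from \cite{PP1,PP6,PP7}: shrink the graph until a suitable
parameter is stable, and then grow the tree from its leaves by covering arguments. What is new
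is the parameter and the speed at which it falls. We count how many sets with small
neighborhoods are needed to partition a side of the graph, and show that passing to a constant
fraction of the vertices lowers this number from \(g\) to roughly \(g^{1-c}\). Hence
\(O(\log\log n)\) steps suffice.

\section{Preliminaries}\label{sec:prelim}

We write \(\log\) for the binary logarithm and \(\ln\) for the natural one. The two parts of a
bipartite graph are called its \emph{sides}. The \emph{neighbors} of a set of vertices are the
vertices adjacent to at least one of its members.

A family of sets \emph{shatters} a set \(S\) if every subset of \(S\) is the intersection of
\(S\) with a member of the family. The \emph{VC-dimension} of the family is the largest size of
a shattered set. We use one external result, Haussler's packing lemma.

\begin{fact}[Haussler \cite{Haussler}]\label{fact:haussler}
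Let \(0<\delta\leq1\), and let \(\mathcal A\) be a family of subsets of an \(n\)-element set
with VC-dimension at most \(d\). If the symmetric difference of any two distinct members of
\(\mathcal A\) has more than \(\delta n\) elements, then
\(|\mathcal A|\leq e(d+1)(2e/\delta)^d\).
\end{fact}

The next fact is standard, and we prove it because the orders need some care.

\begin{fact}\label{fact:vc}
Let \(T\) be an ordered bipartite tree on \(\ell\geq2\) vertices, and let \(G\) have no induced
copy of \(T\). Then the neighborhoods of the rows of \(G\) have VC-dimension less than
\(\ell^32^\ell\).
\end{fact}
\begin{proof}
Suppose that \(T\) has \(s\) rows and \(t\) columns. Put \(j:=\ell^22^\ell\) and \(q:=jt\), and
suppose that some \(q\) columns are shattered. Split them into \(j\) sets of size \(t\). Choose
\(2^q\) rows with distinct neighborhoods among these \(q\) columns, and split them into \(s\)
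consecutive groups, each of size at least \(2^q/(2s)\).

A group whose neighborhoods fail to shatter \(f\) of the \(j\) sets has at most
\(2^q(1-2^{-t})^f\) rows. Therefore \(f\leq2^t\ln(2s)\leq2^ts\). Since \(s^22^t<j\), one of the
\(j\) sets is shattered by every group. This set and a suitable row from each group form an
induced copy of \(T\), a contradiction.
\end{proof}

\section{The main lemmas}\label{sec:main}

From now on, \(T\) is an ordered bipartite tree on \(\ell\geq2\) vertices. The first lemma
reduces the problem to graphs of small maximum degree. It is a routine consequence of bounded
VC-dimension, in the spirit of the regularity lemma of Alon, Fischer and Newman~\cite{AFN}.

\begin{lem}\label{lem:sparse}
There is \(K_1=K_1(\ell)\) such that the following holds for all \(0<\eps,\eta\leq1\). If \(G\)
is an \(n\times n\) ordered bipartite graph with at most \((1-\eps)n^2\) edges and no induced
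copy of \(T\), then \(G\) has an \(m\times m\) induced subgraph of maximum degree at most
\(\eta m\), for some \(m\geq(\eps\eta/2)^{K_1}n\).
\end{lem}
\begin{proof}
Put \(d:=\ell^32^\ell\) and \(\delta:=\eps\eta/16\). At least \(\eps n/2\) rows are non-adjacent
to at least \(\eps n/2\) columns each. Among these rows, choose a maximal set whose
neighborhoods pairwise differ in more than \(\delta n\) elements. By Facts~\ref{fact:haussler}
and~\ref{fact:vc}, there are a chosen row \(x\) and a set \(X\) of rows with
\[
    |X|\geq\frac{\eps n}{2e(d+1)(2e/\delta)^d},
\]
such that the neighborhood of each row in \(X\) differs from that of \(x\) in at most
\(\delta n\) elements. Let \(Y\) be the set of columns not adjacent to \(x\). Then
\(|Y|\geq\eps n/2\), and the edge density between \(X\) and \(Y\) is at most
\(2\delta/\eps=\eta/8\).

Let \(m':=\min(|X|,|Y|)\). By averaging, there is an \(m'\times m'\) induced subgraph of density
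at most \(\eta/8\). On each of its sides, at least \(m:=\ceil{m'/2}\) vertices have degree at
most \(\eta m'/4\leq\eta m\). Keeping \(m\) such vertices on each side proves the lemma.
\end{proof}

The following parameter measures our progress towards an anticomplete pair.

\begin{defi}\label{def:g}
Let \(X\) and \(Y\) be subsets of opposite sides of a bipartite graph of maximum degree at most
\(D\). We write \(g(X,Y;D)\) for the least number of parts in a partition of \(X\) such that
every part has at most \(D\) neighbors in \(Y\).
\end{defi}

The partition into single vertices shows that \(g(X,Y;D)\leq|X|\). The parameter cannot grow
when we shrink \(X\), shrink \(Y\), or increase \(D\). If \(D\leq|Y|/2\), then the largest part
of an optimal partition has at least \(|X|/g(X,Y;D)\) vertices and is anticomplete to half of
\(Y\). So we want to make \(g\) small. Our second lemma does this.

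\begin{lem}\label{lem:main}
There are \(\gamma,c\in(0,1)\) and \(C\geq2\), depending only on \(\ell\), with the following
property. Let \(D\geq1\), and let \(G\) be an \(m\times m\) ordered bipartite graph with sides
\(U,V\), maximum degree at most \(D\), and no induced copy of \(T\). Put
\[
    g_U:=g(U,V;D),\qquad g_V:=g(V,U;D),\qquad \sigma:=\max(g_U,g_V)^c.
\]
If \(C\leq m/D\leq\sigma\), then there are \(X\subseteq U\) and \(Y\subseteq V\) with
\(|X|,|Y|\geq\gamma m\) such that
\begin{equation}\label{eq:drop}
    g(X,Y;CD)\leq g_U/\sigma
    \qquad\text{or}\qquad
    g(Y,X;CD)\leq g_V/\sigma.
\end{equation}
\end{lem}

We prove Lemma~\ref{lem:main} in Section~\ref{sec:proof}. Iterating it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(\gamma,c,C\) from Lemma~\ref{lem:main}, and set
\[
    r:=\ceil*{\frac2c\ln(2\log n)},\qquad \Lambda:=C(C/\gamma)^r.
\]
Since \(n\geq4\), both \(\Lambda\) and \(\gamma^{-r}\) are at most \((\log n)^{O_\ell(1)}\). By
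Lemma~\ref{lem:sparse}, \(G\) has an \(m_0\times m_0\) induced subgraph \(G_0\) of maximum
degree at most \(D_0:=m_0/\Lambda\), where
\begin{equation}\label{eq:m0}
    m_0\geq(\eps/(2\Lambda))^{K_1}n.
\end{equation}
If \(D_0<1\), then \(G_0\) has no edges and we are done. So assume that \(D_0\geq1\).

Define \(m_{i+1}:=\ceil{\gamma m_i}\) and \(D_{i+1}:=CD_i\). By the choice of \(\Lambda\),
\begin{equation}\label{eq:ratio}
    C\leq m_i/D_i\leq\Lambda\qquad\text{for }0\leq i\leq r.
\end{equation}
We construct nested induced subgraphs \(G_0\supseteq G_1\supseteq\cdots\), where \(G_i\) is
\(m_i\times m_i\) and has sides \(U_i,V_i\). Let \(\Pi_i\) be the product of
\(g(U_i,V_i;D_i)\) and \(g(V_i,U_i;D_i)\), and let \(\sigma_i\) be the \(c\)-th power of the
larger of these two numbers.

If \(\sigma_i<m_i/D_i\), we stop. Otherwise, as long as \(i<r\), we apply Lemma~\ref{lem:main}
to \(G_i\) with \(D=D_i\), and let \(G_{i+1}\) be induced by \(m_{i+1}\) vertices from each of
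the resulting sets \(X,Y\). One factor of \(\Pi_i\) is divided by at least \(\sigma_i\), and the
other does not grow. Hence
\[
    \Pi_{i+1}\leq\Pi_i/\sigma_i\leq\Pi_i^{1-c/2}.
\]
If \(G_r\) is constructed, then \(\log\Pi_r\leq e^{-cr/2}\cdot2\log n\leq1\), and so
\(\sigma_r<2\leq m_r/D_r\). Thus the process stops at some \(i\leq r\).

For this \(i\), \eqref{eq:ratio} gives \(g(U_i,V_i;D_i)\leq\Lambda^{1/c}\) and
\(D_i\leq m_i/2\). So some set of at least \(m_i/\Lambda^{1/c}\) rows is anticomplete to a set
of at least \(m_i/2\) columns. Both sets have size at least \(\gamma^rm_0/\Lambda^{1/c}\). By
\eqref{eq:m0}, this is at least \(n(\eps/\log n)^K\) for a suitable \(K=K(\ell)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
In any matrix, at least half of the entries are equal. The lower bound therefore follows from
Theorem~\ref{thm:main} with \(\eps=1/2\), applied to the matrix or to its complement.

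The upper bound is the usual random construction (cf.\ \cite{KPT,PP7}). After taking complements
if necessary, we may assume that no member of \(\mathcal F\) is acyclic. Let \(k\geq4\) bound
the number of vertices of each member. Take a random \(2n\times2n\) bipartite graph with edge
probability \(p:=n^{-1+1/(2k)}\). Its expected number of cycles of length at most \(k\) is
\(O_k(\sqrt n)\). For \(h:=\ceil{n^{1-1/(4k)}}\), the probability that it has an anticomplete
pair with both sets of size \(h\) is at most \((2n)^{2h}e^{-ph^2}=o(1)\). So for large \(n\) we
can delete vertices to obtain an \(n\times n\) graph with no such pair and no cycle of length at
most \(k\). Its matrix is \(P\)-free for all \(P\in\mathcal F\) and has no homogeneous
\(h\times h\) submatrix.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:proof}

We use the constants
\[
    \kappa:=\frac1{100\ell^2},\qquad \gamma:=\frac\kappa\ell,\qquad
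    L:=\frac{2\ell}\kappa,\qquad C:=\frac{\ell L}\kappa,
\]
\[
    b:=(3\ell)^\ell+1,\qquad c:=\frac1{b(4\ell^2)^\ell+2},
\]
and write \(\Delta:=CD\). Throughout this section, \(G\) is as in Lemma~\ref{lem:main}, and we
assume that no sets \(X,Y\) of size at least \(\gamma m\) satisfy \eqref{eq:drop}. We will find
an induced copy of \(T\), which is a contradiction. Transposing both \(G\) and \(T\) if
necessary, we may assume that \(g_U\leq g_V\). Thus \(g_V=\sigma^{1/c}\). Note also that
\(\sigma\geq C\) and \(m\geq C\).

Fix partitions of \(U\) and \(V\) into \(g_U\) and \(g_V\) parts, respectively, such that every
part has at most \(D\) neighbors. We call these parts \emph{cells}. A cell of average size has
at most \(D\) neighbors, but our assumption implies that, outside a small exceptional set, every
set that is \(\sigma\) times larger has more than \(\Delta\) neighbors.

\begin{lem}\label{lem:expand}
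Let \(Y\) be a set of at least \(\gamma m\) vertices on one side of \(G\), and let \(g\) be the
number of cells on the opposite side. Then the opposite side has a subset \(E(Y)\) of size less
than \(\gamma m\) with the following property: every subset \(Z\) of that side with
\(Z\cap E(Y)=\varnothing\) and \(|Z|\geq\sigma m/g\) has more than \(\Delta\) neighbors in
\(Y\).
\end{lem}
\begin{proof}
On the side opposite to \(Y\), take a maximal family of disjoint sets, each having size at least
\(\sigma m/g\) and at most \(\Delta\) neighbors in \(Y\). Let \(E(Y)\) be their union. The
family has at most \(g/\sigma\) members, so \(g(E(Y),Y;\Delta)\leq g/\sigma\). Our assumption
gives \(|E(Y)|<\gamma m\), and the required property follows from maximality.
\end{proof}

Next we choose where the vertices of \(T\) will go. For a vertex \(z\) of \(G\), let \(N^+(z)\)
be the union of the cells that contain a neighbor of \(z\). Every cell has at most \(D\)
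neighbors, so the sum of \(|N^+(z)|\) over either side is at most \(mD\). Hence at least half of
the vertices on each side satisfy \(|N^+(z)|\leq2D\). From these vertices choose disjoint
\emph{blocks} \(B_u\), \(u\in V(T)\), each of size at least \(m/(4\ell)\). We put the blocks of
the rows of \(T\) in \(U\) and those of its columns in \(V\), one after another in the order
prescribed by \(T\). We will repeatedly use that
\begin{equation}\label{eq:block}
    \text{deleting at most \(4\kappa\ell m\) vertices from a block leaves at least \(m/(5\ell)\)
    vertices,}
\end{equation}
and that \(1/(5\ell)\geq\max(\gamma,1/\sigma)\).

Let \(M\) be a list of vertices from the blocks, with repetitions allowed. A cell is
\emph{heavy} for \(M\) if more than \(LD\) entries of \(M\) have a neighbor in it.

\begin{lem}\label{lem:heavy}
If \(M\) has at most \(\ell m\) entries, then the cells that are heavy for \(M\) contain at most
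\(\kappa m\) vertices in total.
\end{lem}
\begin{proof}
Each vertex of a heavy cell lies in \(N^+(z)\) for more than \(LD\) entries \(z\) of \(M\). So
there are at most \(\ell m\cdot2D/(LD)=\kappa m\) such vertices.
\end{proof}

Root \(T\) at one of its columns. For \(v\in V(T)\), let \(d(v)\leq\ell-1\) be the depth of
\(v\), and let \(T_v\) be the subtree formed by \(v\) and its descendants. Below, a \emph{copy}
of \(T_v\) always means an induced embedding \(\varphi\) with \(\varphi(u)\in B_u\) for all
\(u\in V(T_v)\). Such an embedding automatically respects the orders. We call \(\varphi(v)\) the
\emph{root} of the copy and its other vertices \emph{deep}. The \emph{type} of the copy records,
for each \(u\in V(T_v)\), the cell containing \(\varphi(u)\).

We will show, working upwards from the leaves, that many roots can be served by deep vertices
that are confined to a few cells.

\begin{defi}\label{def:good}
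Let \(\alpha>0\). A vertex \(v\in V(T)\) is \emph{\(\alpha\)-good} if the following holds for
every set \(F\subseteq V(G)\) with \(|F|\leq4\kappa d(v)m\). One can choose a cell for each
vertex of \(T_v-v\), and a set \(\Gamma\subseteq B_v\) with \(|\Gamma|\geq\alpha m\), so that
every \(z\in\Gamma\) is the root of a copy of \(T_v\) that avoids \(F\) and maps each vertex of
\(T_v-v\) into its chosen cell.
\end{defi}

An \(\alpha\)-good vertex is also \(\alpha'\)-good for every \(\alpha'\leq\alpha\). By
\eqref{eq:block}, a vertex without children is \((1/\sigma)\)-good.

The next lemma is the core of the argument. It attaches copies of several subtrees to almost all
vertices in the blocks of their parents. Each choice of cells excludes at most \(\ell D\)
vertices from later use, but serves more than \(\Delta\) parents, so the total damage is small.

\begin{lem}\label{lem:branches}
Let \(v_1,\dots,v_k\) be distinct \(\alpha\)-good vertices of the same depth \(d\geq1\), and let
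\(p_i\) be the parent of \(v_i\) (the \(p_i\) need not be distinct). Suppose that
\(\sigma/g\leq\alpha\leq1/\sigma\), where \(g\) is the number of cells on the side containing
the blocks \(B_{v_i}\). Let \(F\subseteq V(G)\) satisfy \(|F|\leq4\kappa(d-1)m\).

Then there is a set \(\Phi\subseteq V(G)\) with \(|\Phi|\leq3\kappa m\), and for every
\(i\in[k]\) and \(z\in B_{p_i}\setminus\Phi\) there is a copy \(\varphi_{i,z}\) of \(T_{v_i}\)
avoiding \(F\), such that:
\begin{enumerate}[label=\textup{(\alph*)}]
    \item \(z\) is adjacent to the root of \(\varphi_{i,z}\);
    \item all neighbors of the deep vertices of \(\varphi_{i,z}\) lie in \(\Phi\);
    \item if \(i\neq j\), then no deep vertex of any \(\varphi_{i,z}\) is adjacent to a vertex
    of any \(\varphi_{j,z'}\);
    \item for each \(i\), the copies \(\varphi_{i,z}\) have at most \(\alpha^{-3}\) different
    types.
\end{enumerate}
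\end{lem}
\begin{proof}
We work in stages \(i=1,\dots,k\). Stage \(i\) consists of rounds. In each round we choose a
cell for every vertex of \(T_{v_i}-v_i\), and we define \(\varphi_{i,z}\) for more than
\(\Delta\) new vertices \(z\in B_{p_i}\). Hence every stage has at most \(m/\Delta\) rounds.
Since the subtrees \(T_{v_i}\) are disjoint, at most \(\ell m/\Delta\) cells are chosen
altogether. At any time, the set \(\Phi_1\) of neighbors of the cells chosen so far therefore
satisfies
\[
    |\Phi_1|\leq\frac{\ell m}\Delta\cdot D\leq\kappa m.
\]

At the start of stage \(i\), let \(M_i\) list the roots of the copies \(\varphi_{j,z}\) with
\(j<i\), with one entry for each pair \((j,z)\). Let \(H_i\) be the union of the cells that are
heavy for \(M_i\). By Lemma~\ref{lem:heavy}, \(|H_i|\leq\kappa m\).

We now describe a round of stage \(i\). Let \(Y\) be the set of \(z\in B_{p_i}\) for which
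\(\varphi_{i,z}\) has not been defined. If \(|Y|<\gamma m\), the stage ends. Otherwise, let
\[
    F':=F\cup\Phi_1\cup H_i\cup E(Y).
\]
Then \(|F'|\leq4\kappa dm\). As \(v_i\) is \(\alpha\)-good, we obtain a choice of cells and a
set \(\Gamma\subseteq B_{v_i}\setminus F'\) of at least \(\alpha m\) roots, as in
Definition~\ref{def:good} with \(F'\) in place of \(F\). Each chosen cell contains a vertex
outside \(H_i\), so none of them is heavy for \(M_i\).

Let \(Z\) be the part of \(\Gamma\) in the \(\ceil{\sigma/\alpha}\) cells that contain the most
vertices of \(\Gamma\); if \(g<\ceil{\sigma/\alpha}\), let \(Z:=\Gamma\). Using
\(\alpha\geq\sigma/g\), we get
\[
    |Z|\geq\min\left(1,\frac{\sigma}{\alpha g}\right)\cdot\alpha m\geq\frac{\sigma m}g.
\]
Also \(Z\cap E(Y)=\varnothing\). By Lemma~\ref{lem:expand}, \(Z\) has more than \(\Delta\)
neighbors in \(Y\). For each such neighbor \(z\), pick a vertex of \(Z\) adjacent to \(z\), and
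let \(\varphi_{i,z}\) be the copy rooted at this vertex that Definition~\ref{def:good} provides.
This completes the round.

After the last stage, let \(\Phi_2\) be the set of vertices \(z\) such that, for some \(i\), we
have \(z\in B_{p_i}\) but \(\varphi_{i,z}\) was not defined. Then
\(|\Phi_2|\leq k\gamma m\leq\kappa m\). Let \(\Phi_3\) be the set of vertices \(z\) such that,
for some \(j\), the root of \(\varphi_{j,z}\) has a neighbor in a cell chosen after stage \(j\).
A cell chosen at stage \(i\) is not heavy for \(M_i\), so it contributes at most \(LD\) vertices
to \(\Phi_3\). Thus
\[
    |\Phi_3|\leq\frac{\ell m}\Delta\cdot LD=\kappa m.
\]
Put \(\Phi:=\Phi_1\cup\Phi_2\cup\Phi_3\), and discard the copies \(\varphi_{i,z}\) with
\(z\in\Phi\).

Items (a) and (b) hold by construction. For (c), let \(j<i\). The copies of stage \(i\) avoid
the neighbors of the cells chosen at stage \(j\), so they have no edges to the deep vertices of
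stage \(j\). By the definition of \(\Phi_3\), the remaining roots of stage \(j\) have no edges
to the deep vertices of stage \(i\). This proves (c).

Finally, each round produces at most \(\ceil{\sigma/\alpha}\leq2\sigma/\alpha\) types, and each
stage has at most \(m/\Delta\leq\sigma/2\) rounds. So a stage produces at most
\(\sigma^2/\alpha\leq\alpha^{-3}\) types, proving (d).
\end{proof}

If the children of \(v\) lie on a side with many cells, Lemma~\ref{lem:branches} lets us move up
by one level.

\begin{lem}\label{lem:one}
Suppose that all children of \(v\) are \(\alpha\)-good and that
\(\sigma/g\leq\alpha\leq1/\sigma\), where \(g\) is the number of cells on the side opposite to
\(B_v\). Then \(v\) is \(\alpha^{3\ell}\)-good.
\end{lem}
\begin{proof}
We may assume that \(v\) has children \(v_1,\dots,v_k\), where \(1\leq k\leq\ell-1\). Given
\(F\) with \(|F|\leq4\kappa d(v)m\), apply Lemma~\ref{lem:branches} to these children. By
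\eqref{eq:block}, the set \(B_v\setminus(F\cup\Phi)\) has at least \(\alpha m\) vertices.

For each \(z\) in this set, \(z\) together with \(\varphi_{1,z},\dots,\varphi_{k,z}\) forms a
copy of \(T_v\) avoiding \(F\). Indeed, \(z\) is adjacent to the \(k\) roots by (a), and it is
not adjacent to any deep vertex by (b). There are no edges between different copies, by (c) and
because the \(k\) roots lie on the same side. By (d), there are at least
\(\alpha^{3k+1}m\geq\alpha^{3\ell}m\) vertices \(z\) that give the same list of types. These
vertices form the required set \(\Gamma\).
\end{proof}

It may happen that \(U\) has too few cells for Lemma~\ref{lem:one}. In that case we can afford
to fix the cells of the rows by the pigeonhole principle, and we move up by two levels at once.

\begin{lem}\label{lem:two}
Let \(v\) be a column of \(T\) all of whose grandchildren are \(\alpha\)-good, where
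\[
    \alpha\leq\min(1/\sigma,1/g_U)
    \qquad\text{and}\qquad
    \alpha^{4\ell^2}\geq2\sigma/g_V.
\]
Then \(v\) is \(\alpha^{4\ell^2}\)-good.
\end{lem}
\begin{proof}
Let \(x_1,\dots,x_k\) be the children of \(v\), and let \(F\) satisfy \(|F|\leq4\kappa d(v)m\).
Apply Lemma~\ref{lem:branches} to the grandchildren of \(v\), obtaining \(\Phi\) and the copies
\(\varphi_{i,z}\). (If there are no grandchildren, take \(\Phi:=\varnothing\).) Let \(M\) list
the roots of these copies, with one entry for each pair \((i,z)\), and let \(H\) be the union of
the cells that are heavy for \(M\). For \(j\in[k]\), put
\[
    R_j:=B_{x_j}\setminus(F\cup\Phi\cup H).
\]
By Lemma~\ref{lem:heavy} and \eqref{eq:block}, \(|R_j|\geq\gamma m\).

As in the proof of Lemma~\ref{lem:one}, each \(z\in R_j\), together with the copies
\(\varphi_{i,z}\) for the children of \(x_j\), forms a copy \(\psi_{j,z}\) of \(T_{x_j}\)
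avoiding \(F\). For each \(j\), these copies have at most
\(g_U\cdot\alpha^{-3(\ell-2)}\leq\alpha^{-3\ell}\) types.

Let
\[
    Z_0:=B_v\setminus\bigl(F\cup\Phi\cup E(R_1)\cup\dots\cup E(R_k)\bigr),
\]
so that \(|Z_0|\geq\alpha m\) by \eqref{eq:block}. We will choose sets
\(Z_0\supseteq Z_1\supseteq\dots\supseteq Z_k\) with \(|Z_j|\geq\alpha^{4\ell j+1}m\), and types
\(\tau_1,\dots,\tau_k\). Every \(w\in Z_j\) will be assigned a neighbor \(z_j(w)\in R_j\) such
that \(\psi_{j,z_j(w)}\) has type \(\tau_j\).

Suppose that \(Z_{j-1}\) and \(\tau_1,\dots,\tau_{j-1}\) have been chosen. Call \(z\in R_j\)
\emph{blocked} if, for some \(j'<j\), one of the following holds:
\begin{enumerate}[label=(\roman*)]
    \item \(z\) has a neighbor in the cell that \(\tau_{j'}\) assigns to some child of
    \(x_{j'}\);
    \item the image under \(\psi_{j,z}\) of some child of \(x_j\) has a neighbor in the cell
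    that \(\tau_{j'}\) assigns to \(x_{j'}\).
\end{enumerate}
At most \(\ell D\) vertices satisfy (i). The cell that \(\tau_{j'}\) assigns to \(x_{j'}\) meets
\(R_{j'}\), so it is not heavy for \(M\). Hence at most \(\ell LD\) vertices satisfy (ii). In
total, at most \(2\ell LD\leq\Delta\) vertices are blocked.

Consider the set of vertices of \(Z_{j-1}\) that have no unblocked neighbor in \(R_j\). This set
avoids \(E(R_j)\) and has at most \(\Delta\) neighbors in \(R_j\). By Lemma~\ref{lem:expand}, its
size is less than
\[
    \frac{\sigma m}{g_V}\leq\frac{\alpha^{4\ell^2}m}2\leq\frac{|Z_{j-1}|}2.
\]
For every other \(w\in Z_{j-1}\), choose an unblocked neighbor \(z_j(w)\in R_j\). Let \(\tau_j\)
be the most frequent type of \(\psi_{j,z_j(w)}\), and let \(Z_j\) consist of the vertices \(w\)
giving this type. Then \(|Z_j|\geq\frac12\alpha^{3\ell}|Z_{j-1}|\geq\alpha^{4\ell}|Z_{j-1}|\),
as required.

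We claim that each \(w\in Z_k\), together with the copies \(\psi_{j,z_j(w)}\) for \(j\in[k]\),
forms a copy of \(T_v\). The required edges are present, so we check the non-edges. The vertices
at depth at least \(d(v)+3\) are the deep vertices of the copies \(\varphi_{i,z}\). By (b), they
are not adjacent to \(w\) or to any \(z_j(w)\), since these vertices lie outside \(\Phi\). By
(c), they have no neighbors in the other copies \(\varphi_{i',z'}\) that we use. The only
remaining non-edges between opposite sides involve the image of some \(x_j\) and the image of a
child of some \(x_{j'}\), where \(j'\neq j\). Such vertices are not adjacent, because
\(z_j(w)\) and \(z_{j'}(w)\) were chosen to be unblocked.

All these copies avoid \(F\), and the cells of their deep vertices are determined by
\(\tau_1,\dots,\tau_k\). Since \(k\leq\ell-1\), we have \(|Z_k|\geq\alpha^{4\ell^2}m\), so we may
take \(\Gamma:=Z_k\).
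\end{proof}

It remains to choose between the two ways of moving up the tree.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The \emph{height} of a vertex \(v\) is the greatest distance from \(v\) to a vertex of \(T_v\).
All heights are less than \(\ell\).

Suppose first that \(g_U\geq\sigma^b\). For \(0\leq h\leq\ell\), put
\(\alpha_h:=\sigma^{-(3\ell)^h}\). Then
\[
    \frac\sigma{g_V}\leq\frac\sigma{g_U}\leq\sigma^{1-b}\leq\alpha_h\leq\frac1\sigma.
\]
By induction on \(h\), using Lemma~\ref{lem:one}, every vertex of height at most \(h\) is
\(\alpha_h\)-good.

Now suppose that \(g_U<\sigma^b\). For \(0\leq h\leq\ell\), put
\(\alpha_h:=\sigma^{-b(4\ell^2)^h}\). Then \(\alpha_h\leq\min(1/\sigma,1/g_U)\), and the choice
of \(c\) gives
\[
    \alpha_h\geq\sigma^{2-1/c}=\frac{\sigma^2}{g_V}\geq\frac{2\sigma}{g_V}.
\]
By induction on \(h\), using Lemma~\ref{lem:two}, every column of \(T\) of height at most \(h\)
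is \(\alpha_h\)-good.

In either case, the root of \(T\) is \(\alpha\)-good for some \(\alpha>0\). Taking
\(F=\varnothing\) in Definition~\ref{def:good} gives an induced copy of \(T\) in \(G\). This
contradiction proves the lemma.
\end{proof}

\end{document}
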